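\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Co}{\mathbb{C}}
\newcommand{\Te}{\mathcal{T}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\mat}[4]{\left[\begin{array}{cc} #1 & #2 \\ #3 & #4 \end{array}\right]}

\begin{document}
\title[Characterization theorems without a product]{Matrix completions over an operator space \\ and characterization theorems without a product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize unital operator algebras, Hilbert $C^*$-modules, unital $C^*$-algebras, von Neumann algebras and noncommutative $L^1$ spaces by elementary conditions on matrix norms. No product or involution is given in advance. The conditions concern the contractive completions of a $2 \times 2$ block matrix with one unknown corner. An operator space is a $C^*$-module if and only if the sets of such completions are centrally symmetric, for strictly contractive data. A unital operator space is an operator algebra if and only if this is so when the opposite corner is scalar, and the centre of symmetry then gives the product. An operator space satisfies Parrott's theorem if and only if its second dual is a corner of a von Neumann algebra. The proofs take place on the noncommutative Shilov boundary.
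\end{abstract}

\maketitle

\section{Introduction.}

Much of the algebra of Hilbert space operators is recorded in their matrix norms. Ruan's theorem \cite{Ru} says which matrix norms belong to linear spaces of operators. The Blecher--Ruan--Sinclair (BRS) theorem \cite{BRS} says which unital products on such a space come from composition of operators. In \cite{Bl}, Blecher traced this and several related theorems to a common source: any such product or module action is already present in Hamana's noncommutative Shilov boundary $\Te(X)$ of the space $X$, and $\Te(X)$ depends only on the matrix norms.

These theorems test a product which has been handed to us. Since the matrix norms determine the product, one should also be able to see from them whether there is a product at all, and what it is. Our purpose is to show that two classical facts about operator matrices do exactly this.

Let $a,b,c$ be matrices over an operator space $X$, of compatible sizes, and put
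$$
D(a,b,c) = \left\{ d \; : \; \left\Vert \mat{a}{b}{c}{d} \right\Vert \leq 1 \right\} , \qquad
\mu(a,b,c) = \max \left\{ \Vert [\, a \;\; b \,] \Vert , \left\Vert \left[ \begin{array}{c} a \\ c \end{array} \right] \right\Vert \right\} .
$$
Here $d$ ranges over matrices with entries in $X$, so that $D(a,b,c)$ is a section of a unit ball. We call $(a,b,c)$ {\em strict} if $\mu(a,b,c) < 1$. For a strict triple over $B(H)$, Parrott's theorem \cite{Par} says that $D(a,b,c)$ is nonempty. The theorem of Davis, Kahan and Weinberger \cite{DKW} shows that it has a {\em centre}, that is, a point $m$ with $2m - D(a,b,c) = D(a,b,c)$. We prove the converse of each.

\begin{theorem} \label{A}
Let $X$ be an operator space.
\begin{itemize}
\item[(1)] $X$ is completely isometric to a Hilbert $C^*$-module if and only if $D(a,b,c)$ has a centre, for every strict triple for which it is nonempty.
\item[(2)] Suppose that $(X,e)$ is a unital operator space. Then $X$ has a product making it an operator algebra with identity $e$, if and only if the condition in (1) holds for the triples with $a = \frac{1}{2} e \otimes I_n$, $n \geq 1$. In this case $cb$ is $-\frac{3}{2}$ times the centre.
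\end{itemize}
\end{theorem}

\begin{theorem} \label{B}
The second dual of an operator space $X$ is completely isometric to a corner $pNq$ of a von Neumann algebra $N$, if and only if $D(a,b,c)$ is nonempty for every strict triple.
\end{theorem}

Unital operator spaces are themselves described by a condition on norms \cite{BN1}, so that (2) is a BRS theorem in which the product is part of the conclusion. The case $a = 0$ of the condition in Theorem \ref{B} is Ruan's axiom for direct sums. Thus the special case gives the subspaces of $C^*$-algebras, and the general case gives, in the second dual, their corners. By duality we also obtain a noncommutative version of Kakutani's characterization of $L^1$ spaces.

We now describe the earlier work. Both theorems have ancestors in the theory of real Banach spaces. Lindenstrauss \cite{Li} characterized the preduals of $L^1$ spaces by an intersection property of balls, and Lima and Uttersrud \cite{LU} characterized certain subclasses by the existence of centres for such intersections. In a noncommutative $C^*$-algebra those properties fail, and the sets $D(a,b,c)$ take the place of the intersections.

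The closest results for operator spaces are due to Neal and Russo. They showed that $X$ is a $C^*$-module exactly when the open unit balls of the spaces $M_n(X)$ are bounded symmetric domains \cite{NR1}, and they later gave a holomorphic characterization of unital operator algebras \cite{NR2}. These criteria ask for holomorphic automorphisms or complete holomorphic vector fields. Blecher and Neal \cite{BN1,BN2} looked for criteria which use nothing but the vector space structure and the matrix norms. They found them for unital operator spaces, operator systems and unital $C^*$-algebras, and they point out that their characterizations of operator algebras are not of this strict kind. Theorem \ref{A} (2) is. For a recent order theoretic characterization of $C^*$-algebras see \cite{Ti}.

Operator systems whose second dual is a von Neumann algebra were studied by Kirchberg \cite{Ki}, and by Kirchberg and Wassermann \cite{KW}, under the name `$C^*$-systems'. Kennedy and Shamovich \cite{KS} identified them with the noncommutative Choquet simplices, which are defined by uniqueness of maximal representing maps. The idea of locating the second dual by means of maximal maps comes from their paper. Maximal maps were shown to exist by Dritschel and McCullough \cite{DM}, and were adapted to operator spaces by Fuller, Hartz and Lupini \cite{FHL}. Theorem \ref{B} needs no unit and no order, and Example \ref{ex} shows that it covers spaces for which the structure theorem of \cite{KW} has no analogue.

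In \S 2 we collect three preliminary facts, all essentially known. Part A contains the `centre theorem', which decides for a single triple whether a certain product in $\Te(X)$ lies in $X$. Theorem \ref{A} and several other characterizations are quick consequences. Part B, which is independent of Part A, contains Theorem \ref{B} and its applications. In an Appendix we prove what we need about maximal maps.

\vspace{3mm}

We end the introduction with our notation, and some standard facts for which \cite{BLM,Pa} are general references. Operator spaces are complex and complete. For $x \in X$ and a scalar matrix $\lambda$ we write $x \otimes \lambda = [\lambda_{ij} x]$. We have $M_n(X)^{**} = M_n(X^{**})$ isometrically. A nonempty bounded set has at most one centre, since the composition of two reflections is a translation.

A {\em TRO} is a closed subspace $Z \subset B(K,H)$ with $ZZ^*Z \subset Z$. Up to complete isometry, TRO's are the same as Hilbert $C^*$-modules, and weak* closed TRO's are the same as corners $pNq$ of von Neumann algebras. We say that $X$ `is a TRO' if it is completely isometric to one. A surjective complete isometry between TRO's preserves the triple product $xy^*z$.

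The {\em Shilov boundary} $\Te(X)$ is a TRO generated by a copy of $X$, such that any other TRO generated by a copy of $X$ maps onto it by a triple morphism fixing $X$ \cite{Ha,Bl}. A {\em unital operator space} $(X,e)$ is one which embeds completely isometrically in some $B(H)$ with $e \mapsto I$. In this case $\Te(X)$ is the $C^*$-envelope $C^*_e(X)$, with identity $e$ (\cite{Bl}, Proposition 4.3).

We shall often use the {\em Wittstock--Paulsen theorem}: if $E$ is a subspace of a unital $C^*$-algebra $B$, then every complete contraction $E \rightarrow B(K,H)$ has the form $v^* \sigma(\cdot) w$, for a unital $*$-representation $\sigma$ of $B$ and contractions $v,w$.

\section{Completions and the boundary.}

We begin with the strict case of the theorem of \cite{DKW}.

\begin{lemma} \label{dkw}
Let $(a,b,c)$ be a strict triple of Hilbert space operators, and set
$$ g(a,b,c) = - c (1-a^*a)^{-1} a^* b = - \sum_{k \geq 0} c a^* (aa^*)^k b , $$
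$$ \alpha = (1 - c(1-a^*a)^{-1}c^*)^{\frac{1}{2}} , \qquad \beta = (1 - b^*(1-aa^*)^{-1}b)^{\frac{1}{2}} . $$
Then $\alpha$ and $\beta$ are invertible, and for any operator $d$,
$$ \left\Vert \mat{a}{b}{c}{d} \right\Vert \leq 1 \quad \Longleftrightarrow \quad \Vert \alpha^{-1} (d - g(a,b,c)) \beta^{-1} \Vert \leq 1 . $$
\end{lemma}

\begin{proof}
Strictness gives $\Vert c (1-a^*a)^{-1/2} \Vert < 1$ and $\Vert (1-aa^*)^{-1/2} b \Vert < 1$, so that $\alpha$ and $\beta$ are well defined and invertible. Call the block matrix $z$. It is a contraction if and only if the matrix with $1$'s on the diagonal and $z, z^*$ off the diagonal is positive. The latter has the invertible positive principal submatrix with $1$'s on the diagonal and $a, a^*$ off the diagonal. The corresponding Schur complement is
$$ \mat{1}{d}{d^*}{1} - \mat{0}{c}{b^*}{0} \mat{1}{a}{a^*}{1}^{-1} \mat{0}{b}{c^*}{0} = \mat{\alpha^2}{d-g}{(d-g)^*}{\beta^2} , $$
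where $g = g(a,b,c)$. This is positive exactly when $\Vert \alpha^{-1}(d-g)\beta^{-1} \Vert \leq 1$.
\end{proof}

The series defines $g(a,b,c)$ whenever $\Vert a \Vert < 1$, and shows that it has entries in any TRO containing the entries of $a,b,c$. The following consequence of the lemma is the easy half of all our results:

\begin{itemize}
\item[$(*)$] If $X \subset B(K,H)$, if $(a,b,c)$ is a strict triple over $X$, and if $g(a,b,c)$ has entries in $X$, then $g(a,b,c)$ belongs to $D(a,b,c)$ and is its centre.
\end{itemize}

\begin{lemma} \label{gold}
Let $E$ be a closed subspace of a Banach space $V$, and let $z \in V$.
\begin{itemize}
\item[(1)] The distance from $z$ to $E$ equals its distance to $E^{\perp\perp}$ in $V^{**}$.
\item[(2)] If $\Vert z \Vert < 1$, then $\{ y \in E : \Vert z+y \Vert \leq 1 \}$ is weak* dense in $\{ y \in E^{\perp\perp} : \Vert z+y \Vert \leq 1 \}$.
\end{itemize}
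\end{lemma}

\begin{proof}
(1) holds because $V^{**}/E^{\perp\perp} = (V/E)^{**}$. If $z \in E$ then (2) is Goldstine's theorem, so suppose that $z \notin E$, and let $y$ be in the second set. Replacing $y$ by $ry$ with $r<1$, we may assume that $\Vert z+y \Vert < 1$. By Goldstine's theorem for $E + \Co z$, there is a net $\lambda_i z + y_i$, with $y_i \in E$ and with norms at most $\Vert z+y \Vert$, converging weak* to $z+y$. Then $\lambda_i \rightarrow 1$. Hence $y_i/\lambda_i$ converges weak* to $y$, and is eventually in the first set.
\end{proof}

\begin{definition} \label{maxd}
A complete contraction $\pi : X \rightarrow B(K,H)$ is {\em maximal} if whenever $\pi = v^* \rho(\cdot) w$, for a complete contraction $\rho : X \rightarrow B(K',H')$ and contractions $v, w$, we have
$$ \rho(x) w = v \pi(x) \quad \text{and} \quad v^* \rho(x) = \pi(x) w^* \qquad (x \in X) . $$
\end{definition}

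The next result is proved in the Appendix.

\begin{proposition} \label{rep}
Any operator space $X$ may be represented completely isometrically in some $B(K,H)$ so that the following hold. Write $Z$ for the TRO generated by $X$, and $\bar{X}$ and $\W$ for the weak* closures of $X$ and $Z$.
\begin{itemize}
\item[(a)] The inclusion of $X$ in $B(K,H)$ is maximal.
\item[(b)] It extends to a weak* homeomorphic complete isometry of $X^{**}$ onto $\bar{X}$.
\item[(c)] Every weak* continuous functional on $\W$ has the form $z \mapsto \langle z \xi, \eta \rangle$.
\item[(d)] If $X \subset E \subset Z$, then a complete contraction $E \rightarrow B(K,H)$ which fixes each element of $X$, fixes each element of $E$.
\item[(e)] $Z = \Te(X)$.
\end{itemize}
\end{proposition}

We shall say then that $X$ is in {\em boundary position}. Its advantage is that the Shilov boundary and the second dual act on the same Hilbert spaces, and so may be compared.

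\vspace{7mm}
\begin{center}
{\large {\sc Part A.}}
\end{center}

\section{The centre theorem.}

For $a,b,c \in X$ with $\Vert a \Vert < 1$, and for $t > 0$, write
$$ D_n(t) = D(a \otimes I_n , \, tb \otimes I_n , \, tc \otimes I_n) \subset M_n(X) . $$
If $t$ is small then these triples are strict, and $0 \in D_n(t)$ for all $n$.

\begin{definition}
The triple $(a,b,c)$ is {\em centred} if there are arbitrarily small $t>0$ such that $D_n(t)$ has a centre for every $n$.
\end{definition}

This involves only the matrix norms of $X$.

\begin{theorem} \label{cen}
(The centre theorem). Let $a,b,c$ be elements of an operator space $X$, with $\Vert a \Vert < 1$. Then $(a,b,c)$ is centred if and only if the element $g = g(a,b,c)$ of $\Te(X)$ belongs to $X$. In this case the centre of $D_n(t)$ is $t^2 g \otimes I_n$, whenever $(a,tb,tc)$ is strict.
\end{theorem}

The difficulty is that $D_n(t)$ is only a slice of the set described in Lemma \ref{dkw}, and a slice can be symmetric without passing through the centre of the whole. We show that the symmetry yields an almost completely contractive projection of $X + \Co g$ onto $X$, and then appeal to the rigidity of the boundary.

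\begin{proof}
If $g \in X$ then everything follows from $(*)$. Conversely, suppose that $(a,b,c)$ is centred, and put $X$ in boundary position. Below, $t$ runs through a sequence tending to $0$ for which all the $D_n(t)$ have centres, and for which
\begin{equation} \label{small}
\left\Vert \mat{a}{tb}{tc}{0} \right\Vert < 1 .
\end{equation}
Let $\alpha_t, \beta_t$ be the operators of Lemma \ref{dkw} for $(a,tb,tc)$. They are contractions, and tend to the identity in norm. Define a norm on $M_n(B(K,H))$ by
$$ N_t(z) = \Vert (\alpha_t^{-1} \otimes I_n) \, z \, (\beta_t^{-1} \otimes I_n) \Vert . $$
It is unchanged by multiplication on either side by a scalar unitary matrix, and $\Vert z \Vert \leq N_t(z) \leq \kappa_t \Vert z \Vert$, where $\kappa_t = \Vert \alpha_t^{-1} \Vert \Vert \beta_t^{-1} \Vert \rightarrow 1$. By Lemma \ref{dkw},
$$ D_n(t) = \{ y \in M_n(X) : N_t(y - t^2 g \otimes I_n) \leq 1 \} . $$

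{\em Step 1: the centres.} The set $D_n(t)$ is invariant under conjugation by scalar unitaries. So therefore is its centre, which must have the form $m \otimes I_n$ with $m \in X$. The map $y \mapsto y_{11}$ takes $D_n(t)$ onto $D_1(t)$, so that $m$ is the centre of $D_1(t)$. In particular it does not depend on $n$. Call it $m_t$, and put $w_t = m_t - t^2 g$.

Let $u \in M_n$ be unitary, and let $C = u (D_n(t) - m_t \otimes I_n)$. This is a nonempty closed convex set with $C = -C$. Hence
\begin{equation} \label{two}
\begin{split}
C & = \{ y \in M_n(X) : N_t(y + w_t \otimes u) \leq 1 \} \\
& = \{ y \in M_n(X) : N_t(y - w_t \otimes u) \leq 1 \} .
\end{split}
\end{equation}
Since $0 \in C$ we have $\Vert w_t \Vert \leq 1$.

{\em Step 2: an inequality.} We claim that for $y \in M_n(X)$, $s \geq 0$ and unitary $u \in M_n$,
\begin{equation} \label{ineq}
\Vert y \Vert \leq (1 + \Vert w_t \Vert) \, N_t(y + s w_t \otimes u) .
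\end{equation}
By homogeneity in $(y,s)$, it is enough to show that $N_t(y + s w_t \otimes u) \leq 1$ implies $\Vert y \Vert \leq 1 + \Vert w_t \Vert$. For $s \leq 1$ this is the triangle inequality. For $s > 1$ put $\theta = 2/(s+1) \in (0,1)$. If $y' \in C$ then
$$ \theta y + (1-\theta) y' + w_t \otimes u = \theta (y + s w_t \otimes u) + (1-\theta)(y' - w_t \otimes u) . $$
By the second description in (\ref{two}), the right side has $N_t$-norm at most $1$. By the first description, $\theta y + (1-\theta) y' \in C$. Thus the map $y' \mapsto \theta y + (1-\theta) y'$ takes $C$ into itself. Its iterates converge to $y$, so that $y \in C$, and we are back in the case $s=1$. This proves (\ref{ineq}).

Taking $n=1$, $y = m_t$, $s=1$ and $u=-1$ gives $\Vert m_t \Vert \leq 2 \kappa_t t^2 \Vert g \Vert$. Hence the elements $g_t = t^{-2} m_t$ of $X$ are bounded. Put $h_t = g_t - g = t^{-2} w_t$, and $M = \sup_t \Vert h_t \Vert$. Since $s$ is arbitrary, (\ref{ineq}) gives
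\begin{equation} \label{ineq2}
\Vert y \Vert \leq \gamma_t \Vert y + s h_t \otimes u \Vert , \qquad \text{where } \gamma_t = (1 + t^2 M) \kappa_t \rightarrow 1 .
\end{equation}

{\em Step 3: from unitaries to all scalar matrices.} We claim that for $x \in M_n(X)$ and $\lambda \in M_n$,
\begin{equation} \label{cc}
\limsup_{t \rightarrow 0} \Vert x + g_t \otimes \lambda \Vert \leq \Vert x + g \otimes \lambda \Vert .
\end{equation}
Call the two sides $L$ and $R$. We may assume that $\Vert \lambda \Vert \leq 1$ and $L > 0$. Let $u \in M_{2n}$ be a unitary with upper left block $-\lambda$, let $y_t = x + g_t \otimes \lambda \in M_n(X)$, and let $0 < s < 1$. The upper left block of $(y_t \oplus 0) + s h_t \otimes u$ is
$$ y_t - s h_t \otimes \lambda = (1-s) y_t + s (x + g \otimes \lambda) , $$
and the other three blocks have norm at most $sM$. Apply (\ref{ineq2}) to $y_t \oplus 0$, and let $t \rightarrow 0$. We obtain
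$$ L \leq \left\Vert \mat{(1-s)L + sR}{sM}{sM}{sM} \right\Vert = L + s(R-L) + O(s^2) $$
as $s \rightarrow 0$. Hence $L \leq R$.

{\em Step 4: $g$ lies in the second dual.} Let $g' \in \bar{X}$ be a weak* cluster point of the $g_t$. By (\ref{cc}) we have $\Vert x + g' \otimes \lambda \Vert \leq \Vert x + g \otimes \lambda \Vert$ for all $n$, $x$ and $\lambda$. So there is a well defined complete contraction $X + \Co g \rightarrow B(K,H)$ which fixes $X$ and takes $g$ to $g'$. By Proposition \ref{rep} (d), $g = g' \in \bar{X}$.

{\em Step 5: $g$ lies in $X$.} Fix one $t$, and let $D'$ be the set $D(a,tb,tc)$ computed in $\bar{X}$ instead of in $X$. Since $g \in \bar{X}$, its centre is $t^2 g$, by $(*)$. On the other hand $M_2(\bar{X}) = M_2(X)^{**}$ by Proposition \ref{rep} (b). So by (\ref{small}) and Lemma \ref{gold} (2), $D'$ is the weak* closure of $D_1(t)$, and therefore it has centre $m_t$. Thus $g = t^{-2} m_t \in X$.
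\end{proof}

\section{Operator algebras and $C^*$-modules.}

The characterization theorems now follow by choosing the triples. Recall that a unital {\em Jordan operator algebra} is a closed subspace of some $B(H)$ which contains $I$ and is closed under squares. As in \cite{Bl}, $\M_l(X)$ is the left multiplier algebra of $X$. For a unital operator space it is $\{ c \in X : cX \subset X \}$, computed in $C^*_e(X)$.

\begin{corollary} \label{list}
Let $X$ be an operator space.
\begin{itemize}
\item[(1)] $X$ is a TRO if and only if every triple $(a,b,c)$ in $X$ with $\Vert a \Vert < 1$ is centred.
\end{itemize}
Suppose further that $(X,e)$ is a unital operator space. Then, up to unital complete isometry:
\begin{itemize}
\item[(2)] $X$ is a $C^*$-algebra if and only if the condition in (1) holds.
\item[(3)] $X$ is an operator algebra if and only if $(\frac{1}{2}e,b,c)$ is centred for all $b,c \in X$.
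\item[(4)] $X$ is a Jordan operator algebra if and only if $(\frac{1}{2}e,b,b)$ is centred for all $b \in X$.
\item[(5)] $\M_l(X)$ is the set of $c \in X$ such that $(\frac{1}{2}e,b,c)$ is centred for all $b \in X$.
\end{itemize}
\end{corollary}

\begin{proof}
In any unital representation we have $g(\frac{1}{2}e,b,c) = -\frac{2}{3} cb$. So the `only if' statements in (1)--(4) follow from $(*)$, applied in a representation in which $X$ has the stated structure.

If all triples are centred, then by Theorem \ref{cen},
$$ ca^*b = - \lim_{s \rightarrow 0^+} s^{-1} g(sa,b,c) \in X \qquad (a,b,c \in X). $$
Thus $X = \Te(X)$, which in the unital case is $C^*_e(X)$. This gives (1) and (2). The same theorem shows that $(\frac{1}{2}e,b,c)$ is centred if and only if the product $cb$ in $C^*_e(X)$ lies in $X$. This gives (3), (4) and (5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Necessity, and the formula for the product, follow from $(*)$. Conversely, the hypotheses apply to the sets $D_n(t)$ for all small $t$. So the triples in (1), respectively (3), of Corollary \ref{list} are centred.
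\end{proof}

{\bf Remarks on the characterization theorems.} 1). By \cite{BN1}, $(X,e)$ is a unital operator space if and only if the row and the column with entries $e \otimes I_n$ and $x$ both have norm $(1 + \Vert x \Vert^2)^{1/2}$, for all $n$ and $x \in M_n(X)$. Thus every hypothesis in Corollary \ref{list} is a statement about norms of matrices over $X$.

2). A unital operator algebra which is a dual operator space may be represented as a $\sigma$-weakly closed algebra of operators \cite{BM}. Hence (3) also picks out these algebras among the dual unital operator spaces.

3). No fixed number of matrix levels can suffice. Given $k \geq 2$, let $Y$ be the range of the direct sum of all unital completely positive maps $M_{k+1} \rightarrow M_k$. This operator system has the same matrix norms as $M_{k+1}$ up to level $k$. If it were a TRO, or an operator algebra with the same identity, then it would equal $C^*_e(Y)$. But the irreducible representations of $C^*_e(Y)$ have dimension at most $k$, so that by Kadison's isometry theorem it is not isometric to $M_{k+1}$.

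\vspace{7mm}
\begin{center}
{\large {\sc Part B.}}
\end{center}

\section{The converse of Parrott's theorem.}

The condition in Theorem \ref{B} needs to be checked only for a single missing entry.

\begin{definition} \label{pard}
An operator space $X$ is a {\em Parrott space} if the following holds for all $n \geq 2$ and $z \in M_n(X)$. If deleting the last row of $z$ leaves a matrix of norm $<1$, and so does deleting the last column, then the entry $z_{nn}$ may be changed so that $\Vert z \Vert < 1$.
\end{definition}

By adding zero rows or columns and permuting, the same then holds for any one entry of a rectangular matrix.

\begin{lemma} \label{block}
$X$ is a Parrott space if and only if
\begin{equation} \label{par}
\inf_d \left\Vert \mat{a}{b}{c}{d} \right\Vert = \mu(a,b,c)
\end{equation}
for all matrices $a,b,c$ over $X$, and if and only if $D(a,b,c) \neq \emptyset$ for every strict triple.
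\end{lemma}

\begin{proof}
The left side of (\ref{par}) is always at least the right. So the last two conditions are equivalent by homogeneity, and they imply the first. Conversely, let $(a,b,c)$ be a strict triple over a Parrott space. Choose the entries of $d$ row by row, from left to right. At each position, consider the submatrix consisting of the rows and columns up to that position. Only its last entry is missing. Deleting its last row, or its last column, leaves either a submatrix treated earlier or a part of the given row or column. So the entry may be chosen to give this submatrix norm $<1$. The last such submatrix is the whole matrix.
\end{proof}

The following contains Theorem \ref{B}.

\begin{theorem} \label{main}
For an operator space $X$ the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is a Parrott space.
\item[(ii)] In boundary position, $X$ and $\Te(X)$ have the same weak* closure.
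\item[(iii)] $X^{**}$ is completely isometric and weak* homeomorphic to a corner of a von Neumann algebra.
\item[(iv)] $X^{**}$ is a TRO.
\end{itemize}
\end{theorem}

\begin{proof}
That (ii) implies (iii) follows from Proposition \ref{rep} (b), and (iii) implies (iv) trivially. If (iv) holds then $X^{**}$ satisfies (\ref{par}), by $(*)$ and Lemma \ref{block}. By Lemma \ref{gold} (1) so does $X$.

Suppose that (i) holds, and put $X \subset B(K,H)$ in boundary position. By the Hahn--Banach theorem and Proposition \ref{rep} (c), we must show that if
\begin{equation} \label{ann}
\langle x \xi , \eta \rangle = 0 \qquad (x \in X) ,
\end{equation}
then $\langle z \xi, \eta \rangle = 0$ for all $z \in \W$. Write $[X^*H]$ and $[XK]$ for the closed linear spans. Every $z \in \W$ vanishes on $[X^*H]^\perp$ and has range in $[XK]$. So we may assume that $\xi \in [X^*H]$ and $\eta \in [XK]$, and that both are unit vectors.

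Define $U : M_2(X) \rightarrow B(K \oplus \Co, H \oplus \Co)$ by
$$ U([x_{ij}]) = \mat{x_{11}}{x_{12} \xi}{\eta^* x_{21}}{\eta^* x_{22} \xi} , $$
where vectors are viewed as operators on $\Co$. This is a compression of the inclusion map, so it is completely contractive. By (\ref{ann}) it vanishes on the subspace $X_{22}$ of matrices supported in the $2$-$2$ corner.

Let $B$ be a unital $C^*$-algebra containing $X$. Formula (\ref{par}), for $a,b,c \in M_n(X)$ and all $n$, says precisely that
$$ [x_{ij}] + X_{22} \; \mapsto \; \mat{x_{11}}{x_{12}}{0}{0} \oplus \mat{x_{11}}{0}{x_{21}}{0} $$
is a complete isometry from $M_2(X)/X_{22}$ into $M_2(B) \oplus M_2(B)$. So $U$ may be regarded as a complete contraction on the range of this map, and we apply the Wittstock--Paulsen theorem there. A representation of $M_2(B) \oplus M_2(B)$ is the direct sum of the $2 \times 2$ amplifications of two representations $\sigma, \tau$ of $B$. Hence there are contractive columns $V = [V_1, \ldots, V_4]^t$ on $H \oplus \Co$, and $W = [W_1, \ldots, W_4]^t$ on $K \oplus \Co$, with
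$$ U([x_{ij}]) = V_1^* \sigma(x_{11}) W_1 + V_1^* \sigma(x_{12}) W_2 + V_3^* \tau(x_{11}) W_3 + V_4^* \tau(x_{21}) W_3 . $$
Let $v_i$ and $w_i$ be the restrictions of $V_i$ to $H$ and of $W_i$ to $K$. Let $\zeta = W_2(0 \oplus 1)$ and $\omega = V_4(0 \oplus 1)$; these have norm at most $1$. Putting $x \in X$ in each of the three corners in turn, we find
\begin{align}
x & = v_1^* \sigma(x) w_1 + v_3^* \tau(x) w_3 , \label{e1} \\
x \xi & = v_1^* \sigma(x) \zeta , \label{e2} \\
x^* \eta & = w_3^* \tau(x)^* \omega . \label{e3}
\end{align}
Now (\ref{e1}) writes the inclusion map, which is maximal, in the form of Definition \ref{maxd} with $\rho = \sigma \oplus \tau$. Therefore
\begin{equation} \label{int}
\sigma(x) w_1 = v_1 x , \qquad v_1^* \sigma(x) = x w_1^* , \qquad \tau(x) w_3 = v_3 x \qquad (x \in X).
\end{equation}

By (\ref{e2}) and (\ref{int}) we have $x(\xi - w_1^* \zeta) = 0$ for all $x \in X$. So $\xi - w_1^*\zeta$ is orthogonal to $[X^*H]$, and in particular to $\xi$. Thus $\langle \zeta, w_1 \xi \rangle = 1$, which forces $\Vert w_1 \xi \Vert = 1$. In the same way (\ref{e3}) and (\ref{int}) give $x^*(\eta - v_3^* \omega) = 0$, so that $\Vert v_3 \eta \Vert = 1$. Since $v_1^*v_1 + v_3^*v_3 \leq 1$, it follows that $v_1 \eta = 0$.

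The positive contractions $S = v_1^* v_1$ and $T = w_1^* w_1$ therefore satisfy $S \eta = 0$ and $T \xi = \xi$. By (\ref{int}),
$$ S x = v_1^* \sigma(x) w_1 = x T \qquad (x \in X) . $$
Taking adjoints gives $x^* S = T x^*$. Hence $Sz = zT$ for every alternating product $z = x_1 x_2^* \cdots x_{2k+1}$, and so for every $z \in \W$. Finally,
$$ \langle z \xi, \eta \rangle = \langle z T \xi, \eta \rangle = \langle z \xi, S \eta \rangle = 0 . $$
This proves (ii).
\end{proof}

{\bf Remark.} Suppose that we are given only matrix norms satisfying $\Vert \lambda x \lambda' \Vert \leq \Vert \lambda \Vert \Vert x \Vert \Vert \lambda' \Vert$ for scalar matrices $\lambda, \lambda'$. Definition \ref{pard} and Lemma \ref{block} still apply. If $a = 0$, multiplication by diagonal sign matrices shows that the norm in (\ref{par}) is an even function of $d$. Being convex, it is least at $d=0$, and (\ref{par}) becomes Ruan's axiom $\Vert b \oplus c \Vert = \max \{ \Vert b \Vert, \Vert c \Vert \}$. So that axiom need not be assumed separately in Theorem \ref{B}.

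\section{Further applications.}

For dual spaces there is no need to pass to the second dual.

\begin{corollary} \label{dual}
A dual operator space is completely isometric and weak* homeomorphic to a corner of a von Neumann algebra if and only if it is a Parrott space. A dual unital operator space is a von Neumann algebra if and only if it is a Parrott space.
\end{corollary}

\begin{proof}
Necessity follows from $(*)$. A dual operator space $X$ is the range of a completely contractive projection on $X^{**}$. If $X$ is a Parrott space then $X^{**}$ is a TRO, and by Youngson's theorem so is the range of any such projection (\cite{Yo}, or \cite{BLM} Theorem 4.4.9). A TRO with a predual is completely isometric and weak* homeomorphic to a corner of a von Neumann algebra (\cite{EOR}, or \cite{BLM} \S 8.5). In the unital case $X = \Te(X) = C^*_e(X)$, and Sakai's theorem applies.
\end{proof}

For an operator space $Y$, let $T_n(Y)$ be the space of $n \times n$ matrices over $Y$, normed so that its dual is $M_n(Y^*)$ under the pairing $\sum_{i,j} \varphi_{ij}(y_{ij})$. This is the $Y$-valued trace class.

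\begin{corollary} \label{kak}
(A noncommutative Kakutani theorem). An operator space $Y$ is completely isometric to the predual of a corner of a von Neumann algebra if and only if, for all $n \geq 2$ and all $y \in T_n(Y)$ with $y_{nn} = 0$,
$$ \Vert y \Vert = \inf \{ \Vert y' \Vert + \Vert y'' \Vert \} . $$
The infimum is over the decompositions $y = y' + y''$ in which the last row of $y'$ and the last column of $y''$ are zero.
\end{corollary}

\begin{proof}
Put $X = Y^*$. Let $E$, $E'$ and $E''$ be the subspaces of $T_n(Y)$ on which the last entry, the last row and the last column respectively vanish. Their duals are $M_n(X)/(X \otimes e_{nn})$, $M_{n-1,n}(X)$ and $M_{n,n-1}(X)$. The condition says that the sum map $E' \oplus_1 E'' \rightarrow E$ is a metric quotient map, or equivalently that its adjoint is an isometry. This is Definition \ref{pard} for $X$. Now use Corollary \ref{dual}.
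\end{proof}

Two other classical theorems are thus seen to require a $C^*$-algebraic structure on the space of coefficients.

\begin{corollary} \label{clas}
Let $X$ be an operator space.
\begin{itemize}
\item[(1)] $X^{**}$ is a TRO if and only if Arveson's distance formula holds over $X$: the distance from any $z \in M_n(X)$ to the upper triangular matrices over $X$ is $\max_{k < n} \Vert [z_{ij}]_{i > k, \, j \leq k} \Vert$.
\item[(2)] Suppose that Schur's theorem for two coefficients holds over $X$. That is, whenever $x_0, x_1 \in M_n(X)$ and
$$ \left\Vert \mat{x_0}{0}{x_1}{x_0} \right\Vert < 1 , $$
there is a holomorphic map $f$ from the disk into the unit ball of $M_n(X)$ with $f(0) = x_0$ and $f'(0) = x_1$. Then $X^{**}$ is a TRO.
\end{itemize}
\end{corollary}

\begin{proof}
(1): Over a Parrott space, fill in the positions $(i,j)$ with $j \geq i$ in order of increasing $j-i$. At each step use the submatrix with rows $\geq i$ and columns $\leq j$, as in Lemma \ref{block}. This proves the formula. Conversely, take an $n \times n$ matrix whose top right entry is missing. Place it in the lower left corner of a zero matrix of size $2n-1$, so that the missing entry falls on the diagonal. The distance formula then gives the completion required in Definition \ref{pard}.

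(2): It suffices to complete a strict triple with $a,b,c \in M_n(X)$. Put
$$ x_0 = \mat{a}{0}{0}{0} , \qquad x_1 = \mat{0}{b}{c}{0} . $$
The Toeplitz matrix in (2) has norm $\mu(a,b,c)$, so that $f$ exists. Average $\mathrm{diag}(1,\bar{\zeta}) f(r\zeta) \, \mathrm{diag}(1,\bar{\zeta})$ over $|\zeta| = 1$, and let $r \rightarrow 1$. The result is a contractive completion of $(a,b,c)$.
\end{proof}

If $L$ and $R$ are closed left and right ideals in a $C^*$-algebra $B$, then $(B/(L+R))^{**}$ is a corner $pB^{**}q$, so that $B/(L+R)$ is a Parrott space. Kirchberg and Wassermann showed that every separable $C^*$-system is of the form $B/(L+L^*)$ (\cite{KW}, Proposition 5). By Theorem \ref{main} these quotients, with $B$ unital and separable, are exactly the separable operator systems which are Parrott spaces. Without a unit there are further examples.

\begin{example} \label{ex}
Let $n \geq 5$, and let $C$ be the reduced $C^*$-algebra of the free group on $n$ generators, with canonical unitaries $u_1, \ldots, u_n$ and trace $\mathrm{tr}$. The map $\phi : \ell^\infty_n \rightarrow C$ with $\phi(e_i) = u_i/(2\sqrt{n})$ is completely contractive (\cite{Pi}, \S 9.7). Let
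$$ X = \{ (s,(x_k)) \in \ell^\infty_n \oplus_\infty \ell^\infty(C) \; : \; \lim_k x_k = \phi(s) \} , $$
with coordinate maps $\chi_0 : X \rightarrow \ell^\infty_n$, and $\chi_k : X \rightarrow C$ for $k \geq 1$. This separable space contains the ideal $c_0(C)$ of the ambient $C^*$-algebra, and $X/c_0(C) = \ell^\infty_n$ completely isometrically. Hence $X^{**} = \ell^\infty_n \oplus_\infty \ell^\infty(C^{**})$, and $X$ is a Parrott space.

Suppose that $X \cong B/(L+R)$ completely isometrically, with quotient map $Q$. Then $X^{**}$ is identified as a TRO with $pB^{**}q$, and $Q^{**}(b) = pbq$. The $e_i$ become partial isometries in $B^{**}$ with orthogonal ranges and orthogonal supports. Apply Kaplansky's density theorem to the row $[e_i]$ and the column $[e_i^*e_i]$. We obtain $c_i, d_i \in B$ with $\Vert \sum c_i c_i^* \Vert \leq 1$ and $\Vert \sum d_i^* d_i \Vert \leq 1$, such that $\chi_0 Q(c_i d_i)$ is as close to $e_i$ as we like.

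For $k \geq 1$, the weak* continuous triple morphism $\chi_k^{**}$ is the $1$-$2$ corner of a corner preserving $*$-homomorphism from $(p \oplus q) M_2(B^{**}) (p \oplus q)$ to $M_2(C^{**})$. Hence $y_i = \chi_k Q(c_i d_i)$ is the $1$-$2$ entry of a positive matrix with diagonal entries $r_i, r_i'$, where $\sum r_i \leq 1$ and $\sum r_i' \leq 1$. It follows that
$$ \sum_i |\mathrm{tr}(y_i u_i^*)| \leq \frac{1}{2} \sum_i \mathrm{tr}(r_i + r_i') \leq 1 . $$
As $k \rightarrow \infty$ we have $y_i \rightarrow \phi(\chi_0 Q(c_i d_i))$, which is arbitrarily close to $\phi(e_i)$. So $\sqrt{n}/2 \leq 1$, which is false. Thus $X$ is not of the form $B/(L+R)$.
\end{example}

\section{Appendix: Maximal maps and boundary position.}

We deduce Proposition \ref{rep} from the theorem of Dritschel and McCullough (\cite{DM}; see also \cite{Ar} \S 2), in the following form. Let $\Sy$ be an operator system in a unital $C^*$-algebra. Every unital completely positive map from $\Sy$ into the operators on a Hilbert space is a compression of another such map $\Phi$ with two properties. First, $\Phi$ extends to a $*$-representation of $C^*(\Sy)$. Second, if $\Phi = V^* \Psi(\cdot) V$, with $\Psi$ unital and completely positive and $V$ an isometry, then $\Psi(s) V = V \Phi(s)$ for all $s \in \Sy$.

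The next lemma is a variant of results in \cite{FHL}.

\begin{lemma} \label{exist}
Every complete contraction $\phi : X \rightarrow B(K_0,H_0)$ has the form $v^* \pi(\cdot) w$, with $\pi$ maximal and $v,w$ contractions. A direct sum of maximal maps is maximal.
\end{lemma}

\begin{proof}
Embed $X$ in a unital $C^*$-algebra $B$, and let $\Sy(X) \subset M_2(B)$ be the Paulsen system, with scalars on the diagonal and $X, X^*$ off the diagonal. By Paulsen's lemma, a complete contraction $\rho : X \rightarrow B(K,H)$ is the $1$-$2$ corner of a canonical unital completely positive map $\Phi_\rho : \Sy(X) \rightarrow B(H \oplus K)$.

Dilate $\Phi_\phi$ to a map $\Phi$ as above. Since $\Phi$ extends to a representation, it takes the two diagonal projections to complementary projections, and preserves corners. So $\Phi = \Phi_\pi$ for a complete contraction $\pi$, and $\phi$ has the required form.

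Suppose that $\pi = v^* \rho(\cdot) w$ as in Definition \ref{maxd}. Let $\rho' = \rho \oplus 0$, let $v'$ be the column with entries $v$ and $(1-v^*v)^{1/2}$, and define $w'$ similarly. Then $V = v' \oplus w'$ is an isometry, and $\Phi_\pi = V^* \Phi_{\rho'}(\cdot) V$. Hence $\Phi_{\rho'}(s) V = V \Phi_\pi(s)$. Taking $s$ in the two off-diagonal corners gives $\rho(x) w = v \pi(x)$ and $\rho(x)^* v = w \pi(x)^*$. So $\pi$ is maximal.

For a direct sum, these last two identities may be checked on each summand, by restricting $v$ and $w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rep}]
For each $k$ and each complete contraction $\phi : X \rightarrow M_k$, choose a maximal map as in Lemma \ref{exist}. Let $\pi : X \rightarrow B(K,H)$ be the direct sum of all these, repeated countably many times. Then (a) holds by the lemma, and (c) holds because of the infinite multiplicity.

Let $\tilde{\pi} : X^{**} \rightarrow B(K,H)$ be the weak* continuous extension of $\pi$, which is completely contractive. Each $\phi^{**}$ has the form $v^* \tilde{\pi}(\cdot) w$, and these maps determine the matrix norms of $X^{**}$. So $\tilde{\pi}$ is a complete isometry. By the Krein--Smulian theorem it is a weak* homeomorphism onto a weak* closed subspace. This gives (b), and from now on we suppress $\pi$.

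Let $\Theta$ be a map as in (d). Regard $Z$ as a subspace of $B(H \oplus K)$, and write $\Theta = v^* \sigma(\cdot) w$ by the Wittstock--Paulsen theorem. By (a) we have $\sigma(x) w = v x$ and $\sigma(x)^* v = w x^*$ for $x \in X$. Using these alternately,
$$ v^* \sigma(x_1 x_2^* \cdots x_{2k+1}) w = v^* \sigma(x_1) w \; x_2^* \cdots x_{2k+1} = x_1 x_2^* \cdots x_{2k+1} . $$
So $v^* \sigma(z) w = z$ for all $z \in Z$, which proves (d).

Finally let $\theta : Z \rightarrow \Te(X)$ be the canonical surjective triple morphism. The inclusion of $X$ in $B(K,H)$ extends to a complete contraction $\psi : \Te(X) \rightarrow B(K,H)$. By (d), $\psi \circ \theta$ is the identity on $Z$. So $\theta$ is one-to-one, which proves (e).
\end{proof}

\end{document}
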